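# Depth-independent error bounds for automated multilevel substructuring

Claude

*Autonomous unpublished manuscript*

**Abstract.** Automated multilevel substructuring (AMLS) reduces a large eigenvalue problem by discarding, at every node of a nested dissection, the local modes above a cutoff $\omega$. The known a priori bound on the relative error of an eigenvalue $\lambda$ grows linearly with the depth of the dissection. We prove for the unmodified method a bound of order $\nu(\lambda/\omega)(1+\log(\omega/\lambda))$, where $\nu$ measures how many separators can crowd near one element. For finite element discretizations of second-order elliptic systems with bounded measurable coefficients, $\nu$ is bounded on every regular dissection, and only $O(\omega^{d/2})$ modes are retained. A fixed ratio $\omega/\lambda_k$ therefore gives $k$ eigenvalues to fixed accuracy from $O(k)$ modes. The logarithm is necessary, even for the Laplacian, but it disappears when each substructure also keeps its static response to uniform loads.

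**Keywords.** Substructuring, component mode synthesis, nested dissection, eigenvalue error bounds

**MSC codes.** 65F15, 65N25, 65N55

## 1. Introduction

Component mode synthesis approximates the lowest eigenpairs of $Ku=\lambda Mu$ by Rayleigh–Ritz projection onto low modes of substructures [5]. AMLS [2] applies this idea on every level of a nested dissection, to interfaces as well as interiors. It is a standard tool when thousands of vibration modes are needed. Its accuracy is governed by a cutoff $\omega$ for the local eigenvalues, commonly chosen as a fixed multiple of the largest wanted eigenvalue, whatever the depth of the dissection.

Existing theory does not justify this choice. The analyses in [1, 3, 17] treat one level of substructuring, and [11, 14] develop computable error estimators. The multilevel a priori bound is due to Elssel and Voss [9]. For $p$ levels with a common cutoff, it states that a computed eigenvalue $\tilde\lambda_i<\omega$ satisfies

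$$
\frac{\tilde\lambda_i-\lambda_i}{\lambda_i}\le\Bigl(1+\frac{\tilde\lambda_i}{\omega-\tilde\lambda_i}\Bigr)^{p}-1 . \tag{1.1}
$$

The right side is at least $p\lambda_i/\omega$. It allows all accuracy to be lost at a fixed ratio $\omega/\lambda_i$ as the model, and with it $p$, grows. To our knowledge it has remained open whether this loss occurs for elliptic problems.

Here we show that it does not. An eigenvector with eigenvalue $\lambda$ excites a large substructure essentially only within distance $\lambda^{-1/2}$ of its separator, and these neighborhoods have bounded overlap. Only the substructures with sizes between $\omega^{-1/2}$ and $\lambda^{-1/2}$ accumulate error level by level. This replaces $p$ by $\log(\omega/\lambda)$, and we prove that the resulting order is optimal.

Section 2 describes the method and introduces the packing constant. Section 3 proves the main bound for arbitrary element-assembled matrices. Section 4 specializes it to elliptic systems, bounds the reduced dimension, and removes the logarithm. Section 5 treats sharpness and compares the result with (1.1), and Section 6 concludes.

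## 2. Preliminaries

### 2.1. Background on AMLS

Let $K,M\in\mathbb R^{n\times n}$ be symmetric positive definite and assembled from elements:

$$
K=\sum_e K_e,\qquad M=\sum_e M_e . \tag{2.1}
$$

An element $e$ is a set of degrees of freedom (DOFs). The matrices $K_e,M_e$ are positive semidefinite and supported on $e\times e$, and $M_e$ is definite there. We write $(u,v)_X=u^\top Xv$, with associated seminorm $\|\cdot\|_X$. The eigenvalues of $(K,M)$ are $\lambda_1\le\dots\le\lambda_n$, with $K$-orthonormal eigenvectors $u_i$.

A *dissection* is a rooted tree with $p$ levels whose nodes $t$ carry sets $\Gamma_t$ that partition the DOFs. We require that if an element meets both $\Gamma_s$ and $\Gamma_t$, then $s$ and $t$ lie on a common path from the root. We call $\Gamma_t$ a separator, even when $t$ is a leaf, and ignore nodes with $\Gamma_t=\emptyset$.

Let $N_t$ be the union of the $\Gamma_s$ over the subtree rooted at $t$, and let $\mathcal E_t$ be the set of elements meeting $N_t$. For each element, the set $\pi(e)=\{t:e\in\mathcal E_t\}$ lies on one path from the root. Block elimination along the tree produces the spaces

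$$
V_t=\{v:\ \operatorname{supp}v\subseteq N_t,\ (Kv)_i=0\text{ for }i\in N_t\setminus\Gamma_t\}.
$$

They have dimension $|\Gamma_t|$ and are mutually $K$-orthogonal, so $\mathbb R^n=\bigoplus_tV_t$.

**Definition 2.1 (AMLS).** On each $V_t$, solve $(\varphi,v)_K=\mu(\varphi,v)_M$ for all $v\in V_t$. Let $R_t$ be spanned by the modes with $\mu<\omega$, and $U_t$ by the other modes. The AMLS eigenvalues $\tilde\lambda_1\le\tilde\lambda_2\le\cdots$ are the Ritz values of $(K,M)$ on $R=\bigoplus_tR_t$.

Let $Q_t$ be the $K$-orthogonal projector onto $U_t$. Then $Q=\sum_tQ_t$ projects onto $U=\bigoplus_tU_t$, the $K$-orthogonal complement of $R$. The cutoff gives

$$
\|v\|_M^2\le\omega^{-1}\|v\|_K^2\qquad(v\in U_t). \tag{2.2}
$$

Summing local cutoff inequalities by means of a semidefinite splitting such as (2.1) is a standard technique for spectral coarse spaces [4, 16]. The difficulty here is that an element belongs to as many as $p$ substructures.

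The passage from $Q$ to eigenvalues is the following known estimate; see [15].

**Lemma 2.2.** If $\|Qu\|_K^2\le\varepsilon\|u\|_K^2$ on $\operatorname{span}(u_1,\dots,u_i)$ with $\varepsilon<1$, then $\dim R\ge i$ and $0\le1-\lambda_i/\tilde\lambda_i\le\varepsilon$.

*Proof.* Let $E$ be the $K$-orthogonal projector onto this span. For $u\ne0$ in the span, put $z=(I-Q)u$. Then $\|z\|_K^2\ge(1-\varepsilon)\|u\|_K^2$, and

$$
\|Ez\|_K\ge\frac{(z,u)_K}{\|u\|_K}=\frac{\|z\|_K^2}{\|u\|_K}\ge\sqrt{1-\varepsilon}\,\|z\|_K .
$$

Expanding in eigenvectors gives $\|z\|_M^2\ge\lambda_i^{-1}\|Ez\|_K^2$. So the Rayleigh quotient is at most $\lambda_i/(1-\varepsilon)$ on an $i$-dimensional subspace of $R$. The min–max principle finishes the proof. ∎

### 2.2. An intrinsic distance and the packing constant

Write $\chi v$ for the entrywise product of two vectors. Choose numbers $\theta_e>0$ and $\gamma\ge1$ such that, for all $e$, $v$ and $\chi$,

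$$
\theta_e\|v\|_{K_e}\le\|v\|_{M_e},\qquad \|\chi v\|_{M_e}\le\gamma\max_{i\in e}|\chi_i|\,\|v\|_{M_e}. \tag{2.3}
$$

Both are computable from the element matrices, and $\gamma=1$ is allowed for lumped masses.

Fix a pseudometric on the DOFs with $\operatorname{dist}(i,j)\le\theta_e$ whenever $i,j\in e$. On a connected model one may use shortest paths with lengths $\theta_e$. This is an element version of the intrinsic metrics used for heat kernels on graphs [7]. Put

$$
\rho_t(i)=\operatorname{dist}(i,\Gamma_t),\qquad \rho_t(e)=\min_{i\in e}\rho_t(i).
$$

Finally, choose a *size* $H_t>0$ for each node such that

$$
\rho_t(e)\le H_t\quad(e\in\mathcal E_t),\qquad \|v\|_M\le H_t\|v\|_K\quad(v\in V_t). \tag{2.4}
$$

**Definition 2.3 (Packing constant).**

$$
\nu=\max_e\ \sup_{r>0}\ \#\{t\in\pi(e):\ \rho_t(e)\le2r,\ H_t\ge r\}.
$$

Always $\nu\le p$. Section 4.1 shows that $\nu=O(1)$ for regular dissections.

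## 3. General depth-independent theory

The argument has three steps. Section 3.1 shows that a vector in $V_t$ has little energy far from $\Gamma_t$. Section 3.2 deduces that the load acting on $V_t$ is localized near $\Gamma_t$. Section 3.3 sums these local estimates, element by element.

### 3.1. A Caccioppoli inequality

**Lemma 3.1.** Every $v\in V_t$ satisfies

$$
X:=\Bigl(\sum_e\rho_t(e)^2\|v\|_{K_e}^2\Bigr)^{1/2}\le(1+\sqrt2)\,\gamma\,\|v\|_M .
$$

*Proof.* The vector $\rho_t^2v$ is supported in $N_t\setminus\Gamma_t$, so $(\rho_t^2v,v)_K=0$. For $i\in e$ we have $0\le\rho_t(i)-\rho_t(e)\le\theta_e$, and hence

$$
|\rho_t(i)^2-\rho_t(e)^2|\le\theta_e\bigl(2\rho_t(e)+\theta_e\bigr).
$$

By (2.3) and the Cauchy–Schwarz inequality,

$$
\begin{aligned}
X^2&=-\sum_e\bigl((\rho_t^2-\rho_t(e)^2)v,\,v\bigr)_{K_e}\\
&\le\gamma\sum_e\bigl(2\rho_t(e)+\theta_e\bigr)\|v\|_{M_e}\|v\|_{K_e}
\le2\gamma X\|v\|_M+\gamma\|v\|_M^2 .
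\end{aligned}
$$

Thus $X\le(\gamma+\sqrt{\gamma^2+\gamma})\|v\|_M$, and $\gamma\ge1$ gives the claim. ∎

### 3.2. Localization of the load

**Lemma 3.2.** Let $Ku=Mf$ and $\delta>0$. Define

$$
A_t^2=\sum_{e\in\mathcal E_t,\ \rho_t(e)<\delta}\|f\|_{M_e}^2,\qquad
B_t^2=\sum_{e\in\mathcal E_t}\frac{\|u\|_{K_e}^2}{\max\{\rho_t(e),\delta\}^2}.
$$

Then

$$
\|Q_tu\|_K^2\le\frac{\gamma^2}{\omega}\bigl(2A_t^2+24B_t^2\bigr), \tag{3.1}
$$

and also

$$
\|Q_tu\|_K^2\le\min\{\omega^{-1},H_t^2\}\sum_{e\in\mathcal E_t}\|f\|_{M_e}^2 . \tag{3.2}
$$

*Proof.* Let $v=Q_tu$, so that $\|v\|_K^2=(u,v)_K=(f,v)_M$. The vector $v$ vanishes on all elements outside $\mathcal E_t$. Cauchy–Schwarz, (2.2) and (2.4) give (3.2).

For (3.1), put $\chi=\min\{1,\rho_t/\delta\}$ and write

$$
\|v\|_K^2=(f,(1-\chi)v)_M+(u,\chi v)_K .
$$

The vector $1-\chi$ vanishes on $e$ unless $\rho_t(e)<\delta$. By (2.3), the first term is at most $\gamma A_t\|v\|_M$.

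For the second term, let

$$
\chi_e=\min_{i\in e}\chi_i=\frac{\rho_t(e)}{\max\{\rho_t(e),\delta\}} .
$$

On $e$, the difference $\chi-\chi_e$ vanishes if $\rho_t(e)\ge\delta$, and otherwise lies between $0$ and $\theta_e/\delta$. Hence (2.3) gives

$$
\|\chi v\|_{K_e}\le\frac{\rho_t(e)\|v\|_{K_e}+\gamma\|v\|_{M_e}}{\max\{\rho_t(e),\delta\}} .
$$

By Cauchy–Schwarz and Lemma 3.1, the second term is at most $(2+\sqrt2)\gamma B_t\|v\|_M$. Using (2.2), we obtain

$$
\|v\|_K\le\gamma\omega^{-1/2}\bigl(A_t+(2+\sqrt2)B_t\bigr).
$$

Squaring gives (3.1). ∎

### 3.3. The eigenvalue bound

**Lemma 3.3 (Counting).** Fix an element $e$ and $\delta>0$. Among the nodes $t\in\pi(e)$:

1. at most $\nu$ have $\delta\le H_t\le2\delta$;
2. at most $\nu$ have $H_t\ge\delta$ and $\rho_t(e)\le2\delta$;
3. those with $H_t\ge\delta$ satisfy $\sum_t\max\{\rho_t(e),\delta\}^{-2}\le\frac43\nu\delta^{-2}$.

*Proof.* Claim 2 is Definition 2.3. It implies claim 1 because $\rho_t(e)\le H_t$.

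In claim 3, the nodes with $\rho_t(e)\le2\delta$ contribute at most $\nu\delta^{-2}$. For $j\ge1$, a node with $2^j\delta<\rho_t(e)\le2^{j+1}\delta$ has $H_t\ge2^j\delta$. There are at most $\nu$ such nodes, and each contributes at most $4^{-j}\delta^{-2}$. ∎

**Theorem 3.4 (Depth-independent error bound).** For $0<\lambda\le\omega$, define

$$
\varepsilon(\lambda)=\nu\,\frac\lambda\omega\Bigl(37\gamma^2+\log_4\frac\omega\lambda\Bigr).
$$

Every $u$ in the span of the eigenvectors with eigenvalues at most $\lambda$ satisfies

$$
\min_{z\in R}\|u-z\|_K^2=\|Qu\|_K^2\le\varepsilon(\lambda)\|u\|_K^2 .
$$

Consequently, if $\lambda_i\le\omega$ and $\varepsilon(\lambda_i)<1$, then $\dim R\ge i$ and

$$
0\le\frac{\tilde\lambda_i-\lambda_i}{\tilde\lambda_i}\le\varepsilon(\lambda_i).
$$

*Proof.* Let $f=M^{-1}Ku$, so that $\|f\|_M^2\le\lambda\|u\|_K^2$. Take $\delta=\lambda^{-1/2}$ and split the sum $\|Qu\|_K^2=\sum_t\|Q_tu\|_K^2$ according to size.

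For $H_t\ge\delta$, use (3.1) and exchange the sums over $t$ and $e$. Claims 2 and 3 of Lemma 3.3, with (2.1), give

$$
\sum_{H_t\ge\delta}\|Q_tu\|_K^2\le\frac{\gamma^2\nu}{\omega}\bigl(2\|f\|_M^2+32\delta^{-2}\|u\|_K^2\bigr)\le34\gamma^2\nu\frac\lambda\omega\|u\|_K^2 .
$$

For $H_t<\delta$, use (3.2) and group the nodes by $2^{-j-1}\delta\le H_t<2^{-j}\delta$, $j\ge0$. Claim 1 gives

$$
\sum_{H_t<\delta}\|Q_tu\|_K^2\le\nu\|f\|_M^2\sum_{j\ge0}\min\Bigl\{\frac1\omega,\frac{4^{-j}}\lambda\Bigr\}
\le\nu\frac\lambda\omega\Bigl(\log_4\frac\omega\lambda+\frac73\Bigr)\|u\|_K^2 .
$$

In the last step we split the series at $j=\lceil\log_4(\omega/\lambda)\rceil$. Adding the two bounds proves the first assertion, and Lemma 2.2 gives the second. ∎

## 4. Concrete estimates for elliptic systems

Let $\Omega\subset\mathbb R^d$ be a polytope of diameter $D$, with a shape-regular simplicial mesh that need not be quasi-uniform. We use $\mathbb R^q$-valued Lagrange elements of fixed degree, vanishing on $\partial\Omega$ and extended by zero. We identify vectors with finite element functions and elements with cells. The norm $\|\cdot\|$ is that of $L^2(\mathbb R^d)$.

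Let $(u,v)_{K_e}=\int_eA\nabla u:\nabla v$, where $A(x)$ is measurable, symmetric and positive semidefinite, with $|A|\le\beta$. Assume that

$$
\int_\Omega A\nabla v:\nabla v\ge\alpha\|\nabla v\|^2\qquad\text{for all }v\in H_0^1(\Omega)^q,
$$

and that $\alpha\|v\|_{L^2(e)}^2\le\|v\|_{M_e}^2\le\beta\|v\|_{L^2(e)}^2$. This covers scalar diffusion and, by Korn's inequality, linear elasticity, with consistent or lumped masses. Constants hidden in $\lesssim$ depend only on $d$, $q$, $\alpha$, $\beta$, the degree and the shape regularity, unless stated otherwise.

### 4.1. Bounds for the packing constant

Let $\Omega_t$ be the union of the cells in $\mathcal E_t$, and fix numbers $\ell_t$ with $\operatorname{diam}\Omega_t\le\ell_t\le D$. Identify $\Gamma_t$ with its nodal points, and let $\sigma_t(x)$ be the Euclidean distance from $x$ to $\Gamma_t$.

Let $\nu_0$ be the least number such that, for every $r>0$, each ball of radius $r$ meets at most $\nu_0$ separators with $\ell_t\ge r$. By covering,

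$$
\text{a ball of radius }Lr,\ L\ge1,\text{ meets}\lesssim L^d\nu_0\text{ separators with }\ell_t\ge r. \tag{4.1}
$$

**Lemma 4.1.** The quantities of Section 2.2 can be chosen so that $\gamma\lesssim1$ and $\nu\lesssim\nu_0$. Moreover,

$$
\|\sigma_t\nabla v\|\lesssim\|v\|\qquad(v\in V_t). \tag{4.2}
$$

*Proof.* Norm equivalence on a cell gives $\gamma\lesssim1$. The inverse inequality allows $\theta_e=c\operatorname{diam}e$ for a constant $c$, so we take $c$ times the Euclidean distance as the pseudometric. Friedrichs' inequality allows $H_t=C\ell_t$.

If $t$ is counted in Definition 2.3, then $\ell_t\ge r/C$, and $\Gamma_t$ comes within $2r/c$ of one of the boundedly many nodal points of $e$. Thus (4.1) gives $\nu\lesssim\nu_0$.

On $e$ we have $\sigma_t\lesssim\rho_t(e)+\theta_e$. Lemma 3.1 and (2.3) therefore give $\int\sigma_t^2A\nabla v:\nabla v\lesssim\|v\|^2$. Applying coercivity to $\sigma_tv\in H_0^1(\Omega)^q$, and using $|\nabla\sigma_t|\le1$, gives (4.2). ∎

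A *geometric dissection* recursively splits $\overline\Omega$ into closed unions of cells $D_t$. Each nonleaf is split into at least two children with disjoint interiors, and $N_t$ consists of the DOFs whose basis functions are supported in $D_t$. We take $\ell_t=\operatorname{diam}D_t$.

Call the dissection *regular*, with constant $c_0\in(0,1]$, if two conditions hold:

- each child $s$ of $t$ has $\ell_s\ge c_0\ell_t$;
- $|D_t\cap B(x,r)|\ge c_0r^d$ whenever $x\in D_t$ and $r\le\ell_t$.

No smoothness of the interfaces is required.

**Lemma 4.2.** A regular dissection has $\nu_0\le C(c_0,d)$, whatever its depth.

*Proof.* Fix a ball $B$ of radius $r$. The nodes with $\ell_t\ge c_0r$ and $D_t\cap B\ne\emptyset$ form a rooted subtree $\mathcal S$. The subdomains at its leaves have disjoint interiors, and each fills a volume of at least $c_0(c_0r)^d$ in $2B$. So $\mathcal S$ has boundedly many leaves, and hence boundedly many branching nodes.

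Suppose that $\ell_t\ge r$ and that $\Gamma_t$ meets $B$. If $t$ is a leaf of the dissection, it is a leaf of $\mathcal S$. Otherwise, a point of $\Gamma_t\cap B$ lies in two children of $t$. Both belong to $\mathcal S$, so $t$ is a branching node. ∎

### 4.2. The dimension of the reduced problem

**Theorem 4.3.** $\dim R\lesssim\nu_0(D\sqrt\omega)^d$.

*Proof.* Let $c_1,\kappa\in(0,1)$ be small constants, and let $s_0$ be the largest power of two not exceeding $c_1\omega^{-1/2}$. If $\ell_t\le s_0$, Friedrichs' inequality gives $R_t=\{0\}$.

Suppose $\ell_t>s_0$. The maximal dyadic cubes $S$ with

$$
\operatorname{side}(S)\le\max\{s_0,\ \kappa\inf\nolimits_S\sigma_t\}
$$

partition $\mathbb R^d$. Let $\mathcal W_t$ consist of those that meet $\Omega_t$. If $v\in V_t$ has zero mean on each of them, Poincaré's inequality and (4.2) give

$$
\|v\|^2\lesssim s_0^2\|\nabla v\|^2+\kappa^2\|\sigma_t\nabla v\|^2\lesssim c_1^2\omega^{-1}\|v\|_K^2+\kappa^2\|v\|^2 .
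$$

For suitable $c_1$ and $\kappa$, this implies $\|v\|_K^2\ge\omega\|v\|_M^2$. No nonzero vector of $R_t$ has this property, so $\dim R_t\le q\,\#\mathcal W_t$.

A cube $S\in\mathcal W_t$ has side $s\in[s_0,\ell_t]$. By maximality, it lies within distance $\lesssim s/\kappa$ of $\Gamma_t$. By (4.1), a given cube belongs to $\mathcal W_t$ for $\lesssim\nu_0$ nodes $t$. There are $\lesssim(D/s)^d$ dyadic cubes of side $s\le D$ meeting $\overline\Omega$. Summing over dyadic $s\ge s_0$ completes the proof. ∎

**Corollary 4.4 (Fixed cutoff ratio).** Let the dissection be regular and let $\Omega$ contain a ball of radius $c_0D$. Suppose the cells have diameter at most $cDk^{-1/d}$, with $c$ sufficiently small. For $\omega=\Lambda\lambda_k$ with $\Lambda$ above a constant,

$$
\max_{i\le k}\frac{\tilde\lambda_i-\lambda_i}{\lambda_i}\lesssim\frac{\log\Lambda}{\Lambda},\qquad \dim R\lesssim\Lambda^{d/2}k .
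$$

The constants may depend on $c_0$, but not on $k$, $n$ or $p$.

*Proof.* The first bound follows from Theorem 3.4 with $\lambda=\lambda_k$ and Lemmas 2.2, 4.1 and 4.2. Interpolating $k$ well-separated bump functions of radius comparable to $Dk^{-1/d}$ shows that $\lambda_k\lesssim k^{2/d}D^{-2}$. Theorem 4.3 then gives the second bound. ∎

### 4.3. Removing the logarithm

The logarithm in Theorem 3.4 comes entirely from the mean values of the discarded modes. To show this, we follow the pattern of the $T1$ theorem [6]: functions of mean zero are almost orthogonal, and the means are estimated separately. Fix a point $x_t\in\Gamma_t$ for every node.

**Lemma 4.5 (Almost orthogonality).** Let $w_t\in H^1(\mathbb R^d)^q$ be supported in $\overline B(x_t,\ell_t)$ and have mean zero. Put $c_t=\|w_t\|+\|\sigma_t\nabla w_t\|$. Then

$$
\Bigl\|\sum_tw_t\Bigr\|^2\lesssim\nu_0\sum_tc_t^2 .
$$

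*Proof.* Choose a radial $\psi\in C_c^\infty(B(0,1))$ of mean zero, and let $\psi_s=s^{-d}\psi(\cdot/s)$. By Plancherel's theorem, we can normalize $\psi$ so that

$$
\|g\|^2=\int_0^\infty\|\psi_s*g\|^2\,\frac{ds}s\qquad(g\in L^2).
$$

Put $F_t(x,s)=(\psi_s*w_t)(x)$. For each $(x,s)$, divide the nodes with $F_t(x,s)\neq0$ into three classes. It suffices to bound the integral of $|\sum F_t|^2$ against $dx\,ds/s$ for each class.

*Class 1: $\ell_t<s$.* Here $|x-x_t|\le2s$. Since $w_t$ has mean zero,

$$
|F_t|\lesssim s^{-d-1}\ell_t^{1+d/2}c_t .
$$

Applying (4.1) to each dyadic range of $\ell_t$ shows that $\sum\ell_t^{d+1}\lesssim\nu_0s^{d+1}$ over this class. By Cauchy–Schwarz,

$$
\Bigl|\sum F_t\Bigr|^2\lesssim\nu_0s^{-d-1}\sum_{t:\,\ell_t<s}\ell_tc_t^2\,\mathbf 1_{\{|x-x_t|\le2s\}} .
$$

The integral is $\lesssim\nu_0\sum_tc_t^2$.

*Class 2: $\ell_t\ge s$ and $\sigma_t(x)\le2s$.* By (4.1) there are $\lesssim\nu_0$ such nodes. Hence $|\sum F_t|^2\lesssim\nu_0\sum_t|F_t|^2$, whose integral is $\nu_0\sum_t\|w_t\|^2$.

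*Class 3: $\ell_t\ge s$ and $\sigma_t(x)>2s$.* Here $\sigma_t(x)\le|x-x_t|\le2\ell_t$. Applying (4.1) to each dyadic range of $\sigma_t(x)$ gives $\sum s/\sigma_t(x)\lesssim\nu_0$ over this class. Poincaré's inequality gives

$$
|F_t|^2\lesssim s^{2-d}\int_{B(x,s)}|\nabla w_t|^2 .
$$

For $y\in B(x,s)$ we have $\sigma_t(y)>s$ and $\sigma_t(x)\le2\sigma_t(y)$. By Cauchy–Schwarz,

$$
\Bigl|\sum F_t\Bigr|^2\lesssim\nu_0\sum\frac{\sigma_t(x)}s|F_t|^2
\lesssim\nu_0s^{1-d}\sum_t\int_{B(x,s)}\sigma_t\,\mathbf 1_{\{\sigma_t>s\}}\,|\nabla w_t|^2 .
$$

Integrating first in $x$ and then in $s$ gives $\lesssim\nu_0\sum_t\|\sigma_t\nabla w_t\|^2$. ∎

The means are measured by a version of the effective mass used to rank component modes [12]. Define

$$
\eta_t=\omega\sup_{v\in U_t\setminus\{0\}}\frac{|\int v|^2}{\ell_t^d\|v\|_K^2},\qquad
\eta=\sum_{j\in\mathbb Z}\max\{\eta_t:2^j\le\ell_t<2^{j+1}\},
$$

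where empty suprema and maxima are zero. By (2.2) and Friedrichs' inequality, $\eta_t\lesssim\min\{1,\omega\ell_t^2\}$. So the nodes with $\ell_t<\omega^{-1/2}$ contribute $O(1)$ to $\eta$.

**Theorem 4.6.** For every $v\in U$,

$$
\|v\|_M^2\le\tau\|v\|_K^2\qquad\text{with}\quad\tau\lesssim\frac{\nu_0(1+\eta)}{\omega}.
$$

Consequently, $1-\lambda_i/\tilde\lambda_i\le\tau\lambda_i$ whenever $\tau\lambda_i<1$. The same holds if each $U_t$ is replaced by a subspace, with $R$ enlarged and $\eta$ redefined accordingly.

*Proof.* Write $v=\sum_tv_t$ with $v_t\in U_t$, and put $m_t=\int v_t$. Fix $b\in C_c^\infty(B(0,1))$ with integral one, and let $b_t=\ell_t^{-d}b((\cdot-x_t)/\ell_t)$.

The functions $w_t=v_t-m_tb_t$ satisfy the hypotheses of Lemma 4.5. Since $|m_t|\lesssim\ell_t^{d/2}\|v_t\|$, (4.2) and (2.2) give $c_t\lesssim\|v_t\|\lesssim\omega^{-1/2}\|v_t\|_K$. Hence

$$
\Bigl\|\sum_tw_t\Bigr\|^2\lesssim\nu_0\omega^{-1}\|v\|_K^2 .
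$$

Within one dyadic range of $\ell_t$, the supports of the $b_t$ have overlap $\lesssim\nu_0$. Summing over that range only,

$$
\Bigl\|\sum m_tb_t\Bigr\|^2\lesssim\nu_0\sum\ell_t^{-d}|m_t|^2\le\nu_0\omega^{-1}(\max\eta_t)\sum\|v_t\|_K^2 .
$$

The triangle and Cauchy–Schwarz inequalities over the ranges give $\|\sum_tm_tb_t\|^2\lesssim\nu_0\eta\,\omega^{-1}\|v\|_K^2$. This proves the first assertion.

For $u\in\operatorname{span}(u_1,\dots,u_i)$ and $f=M^{-1}Ku$, we have

$$
\|Qu\|_K^2=(f,Qu)_M\le(\tau\lambda_i)^{1/2}\|u\|_K\|Qu\|_K .
$$

Now apply Lemma 2.2. The argument used only that the discarded spaces lie in $V_t$ and satisfy (2.2), so it also applies to subspaces. ∎

Let $g_1,\dots,g_q$ be the load vectors of the constant unit body forces. The vectors $Q_tK^{-1}g_j$ are the parts of the static responses that node $t$ discards. Retaining them is a local form of modal truncation augmentation [8].

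**Corollary 4.7.** Add these $q$ vectors to $R_t$ at every node with $\ell_t\ge\omega^{-1/2}$. Then Theorem 4.6 holds with $\tau\lesssim\nu_0/\omega$, and still $\dim R\lesssim\nu_0(D\sqrt\omega)^d$.

*Proof.* At these nodes the new discarded space is $\{v\in U_t:\int v=0\}$, so $\eta_t=0$ and $\eta\lesssim1$. By (4.1), summed over dyadic sizes, there are $\lesssim\nu_0(D\sqrt\omega)^d$ such nodes. ∎

## 5. Sharpness and comparison with the level-wise bound

### 5.1. The logarithm is necessary

**Theorem 5.1.** Consider linear elements for the Dirichlet Laplacian on $(0,1)^3$. There are constants $c,C>0$ such that, for every sufficiently large $\omega$, some uniform mesh and geometric dissection with $\nu_0\le C$ give

$$
\frac{\tilde\lambda_1-\lambda_1}{\tilde\lambda_1}\ge c\,\frac{\lambda_1}\omega\log\frac\omega{\lambda_1}.
$$

*Proof.* We insert into an octree small separators whose modes are all discarded, yet extend over their whole substructure.

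*Step 1: the dissection.* Let $r_0$ be the largest power of two not exceeding $c_2/\omega$, where $c_2$ is fixed in Step 3. Put $r_j=2^jr_0$. Let $J$ be maximal such that $r_j\le2^{-j}/8$ for all $j<J$. Then $J\asymp\log\omega$.

For an open dyadic cube $S$ of generation $j<J$, let $Z_S$ be the closed concentric cube of side $r_j$. For $S$ of generation $j\le J$, let $S^\circ$ be $S$ minus the small cubes of its ancestors. Only corner cubes of side at most $2^{-j}/8$ are removed, so $S^\circ$ contains the ball inscribed in $S$.

For $j<J$, split $S^\circ$ into the leaf $Z_S$ and $S^\circ\setminus Z_S$. Split the latter along the midplanes of $S$ into eight sets of the next generation. Generation $J$ consists of leaves. Write $t(S)$ for the node with subdomain $S^\circ$; its separator lies on $\partial Z_S$. Take a uniform mesh of width $h$ that resolves all these sets.

*Step 2: packing.* Fix a ball of radius $r$, and consider the separators that meet it and have $\ell_t\ge r$. The leaves among them are bounded in number by a volume count. The midplane separators are bounded in number by the argument of Lemma 4.2, applied to the plain octree.

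For the nodes $t(S)$, each generation contributes $O(1)$. Small cubes of generations $i<j$ are at distance at least $\frac38 2^{-j}$ from each other, because their centers differ by at least $2^{-j-1}$ in every coordinate. So every contributing generation except the coarsest has $2^{-j}\asymp r$. Hence $\nu_0\le C$.

*Step 3: all modes of $t(S)$ lie above the cutoff.* Let $\ell=2^{-j}$, so that $r_j\ell=r_0$. The continuous counterpart of $V_{t(S)}$ is the space $\mathcal V_S$ of functions in $H_0^1(S^\circ)$ that are harmonic off $\partial Z_S$.

Given $g\in L^2(S^\circ)$, solve $-\Delta z=g$ in $H_0^1(S^\circ)$. Comparison with the Newtonian potential gives $\|z\|_\infty\lesssim\ell^{1/2}\|g\|$. Let $\chi$ be a cutoff equal to one near $Z_S$, supported in the concentric cube of side $2r_j$, with $|\nabla\chi|\lesssim1/r_j$. For $v\in\mathcal V_S$,

$$
\int gv=\int\nabla z\cdot\nabla v=\int\nabla(\chi z)\cdot\nabla v .
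$$

Moreover,

$$
\|\nabla(\chi z)\|^2=\int|\nabla\chi|^2z^2+\int\chi^2zg\lesssim\bigl(r_j\ell+r_j^{3/2}\ell^{1/2}\bigr)\|g\|^2\lesssim r_0\|g\|^2 .
$$

By duality, $\|v\|^2\le C_0r_0\|\nabla v\|^2$ with an absolute constant $C_0$. Choosing $c_2=1/(2C_0)$ makes every Rayleigh quotient on $\mathcal V_S$ at least $2\omega$.

*Step 4: these modes carry energy of the ground state.* Let $u>0$ be the first eigenfunction, with $\|\nabla u\|=1$. Then $-\Delta u\gtrsim1$ on $(\frac14,\frac34)^3$. Let $S$ lie in this cube, with center $x_S$, and let $v\in\mathcal V_S$ be the capacitary potential of $Z_S$ in $S^\circ$. Then $\|\nabla v\|^2\le\|\nabla\chi\|^2\lesssim r_j$. The maximum principle gives $v\ge0$ and

$$
v(x)\ge\frac{r_j}2\Bigl(\frac1{|x-x_S|}-\frac2\ell\Bigr)\qquad\text{for }\ \frac{r_j}2\le|x-x_S|\le\frac\ell2 .
$$

Thus $\int v\gtrsim r_j\ell^2$. The projection of $u$ onto $\mathcal V_S$ has energy at least

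$$
\frac{(\int\nabla u\cdot\nabla v)^2}{\|\nabla v\|^2}\gtrsim r_j\ell^4=r_0|S| .
$$

Summing over these cubes in generations $2\le j<J$ gives a total energy $\gtrsim(J-2)r_0\gtrsim\omega^{-1}\log\omega$.

*Step 5: passage to the mesh.* Fix $\omega$ and let $h\to0$. The $K$-orthogonal projector onto $V_{t(S)}$ is the difference of the Galerkin projectors for $H_0^1(S^\circ)$ and $H_0^1(S^\circ\setminus\partial Z_S)$. It therefore converges strongly in $H_0^1(\Omega)$ to the projector onto $\mathcal V_S$. These projectors are self-adjoint and the embedding into $L^2$ is compact, so they also converge in norm as maps into $L^2$.

By Step 3, $U_{t(S)}=V_{t(S)}$ for all small $h$. Also $u_1\to u$ in $H_0^1$, up to sign, and $\lambda_1/\lambda_2\to\frac12$. Step 4 gives $\|Qu_1\|_K^2\gtrsim\omega^{-1}\log\omega$.

Theorem 3.4 ensures $R\neq\{0\}$ for large $\omega$. Let $\tilde u\in R$ be a $K$-normalized first Ritz vector, and put $\xi=1-(\tilde u,u_1)_K^2$. Then $\xi\ge\|Qu_1\|_K^2$, and

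$$
\frac1{\tilde\lambda_1}=\|\tilde u\|_M^2\le\frac{1-\xi}{\lambda_1}+\frac\xi{\lambda_2}.
$$

Hence $1-\lambda_1/\tilde\lambda_1\ge(1-\lambda_1/\lambda_2)\|Qu_1\|_K^2$. Since $\lambda_1\to3\pi^2$, the theorem follows. ∎

### 5.2. The packing constant is necessary

For general matrices, the growth with $p$ in (1.1) is real. Take a chain tree with $\Gamma_j=\{j\}$ for $1\le j\le p$, where $p>3$ and $j+1$ is the child of $j$. Let

$$
\|v\|_K^2=\frac{2\omega}{p-1}v_1^2+2\omega\sum_{j=2}^p(v_j-v_{j-1})^2,\qquad
\|v\|_M^2=v_p^2+\zeta\sum_{j<p}v_j^2 .
$$

Then $\gamma=1$, and $V_j$ is spanned by the indicator vector of $\{j,\dots,p\}$. For small $\zeta>0$, only $V_1$ is retained. As $\zeta\to0$,

$$
\tilde\lambda_1\to\frac{2\omega}{p-1},\qquad\lambda_1\to\frac\omega{p-1}.
$$

The relative error $1-\lambda_1/\tilde\lambda_1$ tends to $\frac12$, although $\lambda_1/\omega$ is arbitrarily small for large $p$. Since $\nu\le p$, the linear dependence on $\nu$ in Theorem 3.4 is optimal up to the logarithmic factor.

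### 5.3. Comparison with earlier bounds

The bound (1.1) needs no information about the matrices, and it may be numerically smaller than ours for moderate $p$, since we have not optimized constants. Theorem 3.4 improves its asymptotic dependence. In the setting of Corollary 4.4, with $\omega/\lambda_k$ fixed, (1.1) grows without bound as the tree deepens, whereas our bound stays constant.

Depth dependence can also be addressed by changing the method. The product formula in [9] allows level-dependent cutoffs, and it stays bounded if their reciprocals are summable. Other mode selection rules and enriched bases are studied in [10, 13]. Theorem 3.4 and Corollary 4.4 require no such change.

## 6. Conclusion

For bounded $\nu$ and $\gamma$, the worst-case relative eigenvalue error of AMLS has order $(\lambda/\omega)\log(\omega/\lambda)$ when $\lambda\ll\omega$, independently of the depth. For elliptic systems on regular dissections, a fixed cutoff ratio thus gives fixed accuracy with a number of modes proportional to the number of wanted eigenvalues. Retaining the local static responses to uniform loads improves the order to $\lambda/\omega$.

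The example in Theorem 5.1 uses children of very different sizes. We have not determined whether the unmodified method can also exhibit the logarithm on regular dissections. By Theorem 4.6, this can happen only if the effective mass $\eta$ is unbounded.
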